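# Ultrafast Single-Qubit Gates at the Logarithmic Speed Limit of the Transmon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Single-qubit gates on a transmon are slowed by leakage, and their duration is commonly taken to be limited by the inverse anharmonicity. A single picosecond kick avoids this limit in a two-level model, but fails in the multilevel device. In this work, we determine how the minimum gate time scales for the full cosine Hamiltonian with one charge drive, without truncation or the rotating wave approximation. Let $\omega_p$ be the plasma frequency and $L=\frac12\ln(E_J/8E_C)$, so that the inverse anharmonicity is about $8e^{L}/\omega_p$. For large $E_J/E_C$, we prove that every single-qubit gate can be performed to any fixed error, leakage included, in time $(4L+O(1))/\omega_p$. Population inversion takes at most $(2L+O(1))/\omega_p$. The drive can be kept below any fixed fraction of $\omega_p$ and does not depend on the offset charge. Conversely, as the error tends to zero, every gate other than a $z$ rotation needs time $(1-o(1))L/\omega_p$ at any drive amplitude. The results are asymptotic and concern the closed system.

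## I. Introduction

The number of operations available on a superconducting processor depends on how quickly its gates can be driven. The transmon [1] gains its protection from charge noise at the price of a small anharmonicity, so short pulses populate levels outside the qubit. Derivative-based pulse shaping [2] has brought gate durations to 6–7 ns with leakage of order $10^{-5}$ [3,4]. These durations are still set by the inverse anharmonicity.

How much faster a gate can be has remained unclear. Numerical optimization for an inductively shunted junction led Zhu *et al.* [5] to propose the inverse anharmonicity as a design-independent bound. For Fock-state preparation, Khani *et al.* [6] found numerically a power law with exponent about $0.73$. Three-level and Kerr models in the rotating wave approximation (RWA) allow further speedups with growing amplitude [2,7]. Numerical studies of modulated potentials [8,9] also exploit the stronger nonlinearity felt by an expanded wave packet, and an inverted potential expands a packet exponentially fast [10]. On the rigorous side, Gaussian wave packets have been used to show that some control times are positive at any amplitude [11]. We know of no matching upper and lower bounds for transmon gates.

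Türkpençe and Çakmak [12] recently simulated picosecond kicks on a two-level system with transmon parameters. They reported inversion fidelities up to $0.9995$ and identified leakage as the obstacle to using such pulses on a transmon. Here we keep all levels, treat arbitrary gates, and allow any prescribed error. We prove that the minimum gate time is logarithmic in the inverse anharmonicity, with upper and lower bounds within a factor of four. For inversion the factor is two.

## II. Preliminaries

We consider the charge-driven transmon

$$H(t)=4E_C(n-n_g)^2-E_J\cos\varphi+\Omega(t)\,n, \tag{1}$$

where $n=-i\partial_\varphi$, $n_g$ is the offset charge, and $\hbar=1$. We define

$$\omega_p=\sqrt{8E_JE_C},\qquad h=\sqrt{8E_C/E_J},\qquad L=\ln(1/h).$$

The anharmonicity is $E_C=h\omega_p/8$ to leading order. We measure time in units of $1/\omega_p$ and set $u=\Omega/\omega_p$. After a gauge transformation, and up to a scalar,

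$$H(t)=\frac h2n^2-\frac1h\cos\varphi+u(t)\,n \tag{2}$$

acts on functions with $\Psi(\varphi+2\pi)=e^{-2\pi in_g}\Psi(\varphi)$. A *drive* is any real integrable $u$, possibly with finitely many delta kicks. Its propagator over $[0,T]$ is $U$.

Put $x=\varphi/\sqrt h$, $p=-i\partial_x$ and $a=(x+ip)/\sqrt2$. Let $f_k$ be the Hermite functions and $\mathcal D$ their finite linear span. For $f\in L^2(\mathbb R)$, define $(Jf)(\varphi)=h^{-1/4}f(\varphi/\sqrt h)$ on $(-\pi,\pi]$. The standard harmonic approximation [1,13] states that the undriven eigenstates, with suitable phases, satisfy

$$\big\||k\rangle-Jf_k\big\|\to0\qquad(h\to0) \tag{3}$$

for each fixed $k$, uniformly in $n_g$.

A *task* consists of two orthonormal lists $\psi_1,\dots,\psi_r$ and $\chi_1,\dots,\chi_r$ in $\mathcal D$, independent of $h$. We read them as transmon states through $f_k\mapsto|k\rangle$. The *error* of a drive is

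$$\varepsilon=\min_\gamma\max_{\|c\|=1}\Big\|\sum_jc_j\big(U\psi_j-e^{i\gamma}\chi_j\big)\Big\|. \tag{4}$$

Every input then has fidelity at least $1-\varepsilon^2$ and final leakage at most $\varepsilon^2$. A single-qubit gate is a task with $r=2$. The inversion $|0\rangle\to|1\rangle$ studied in Ref. [12] has $r=1$.

We call a task *trivial* if $\chi_j=e^{i\gamma}e^{-i\vartheta a^\dagger a}\psi_j$ for some $\gamma,\vartheta$ and all $j$. Idling for at most one period performs such a task as $h\to0$. The trivial single-qubit gates are exactly the $z$ rotations.

### A. Wave-Packet Dynamics Across Control Regimes

Consider Eq. (2) first on the real line, together with a solution of the driven pendulum equations

$$\dot\varphi_c=P_c+u,\qquad \dot P_c=-\sin\varphi_c. \tag{5}$$

For a suitable phase $\gamma(t)$, the substitution

$$\Psi=e^{i\gamma(t)}e^{iP_c(\varphi-\varphi_c)/h}\,h^{-1/4}f\Big(t,\frac{\varphi-\varphi_c}{\sqrt h}\Big) \tag{6}$$

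turns the Schrödinger equation exactly into

$$i\partial_tf=\Big[\frac{p^2}2+V_t(x)\Big]f,\qquad V_t(x)=\frac{\cos\varphi_c-\sqrt h\,x\sin\varphi_c-\cos(\varphi_c+\sqrt h\,x)}{h}. \tag{7}$$

The drive enters only through $\varphi_c$. Whatever its amplitude,

$$|V_t'|\le|x|,\qquad |V_t^{(l)}|\le h^{l/2-1}\ \ (l\ge2),\qquad V_t=\tfrac12x^2\cos\varphi_c+O(\sqrt h\,|x|^3). \tag{8}$$

Equation (7) preserves the Schwartz space. Its solutions give solutions on the circle through the periodization

$$\Pi\Psi(\varphi)=\sum_me^{2\pi imn_g}\Psi(\varphi+2\pi m).$$

Let $I$ be the interval of length $\pi$ centered at $\varphi_c$. The map $\Pi$ is isometric on functions supported in $I$. The Cauchy–Schwarz inequality with weights $|\varphi+2\pi m-\varphi_c|$ controls the remainder:

$$\|\mathbf 1_{I^c}\Psi\|+\|\Pi(\mathbf 1_{I^c}\Psi)\|\le C\sqrt h\,\|xf\|. \tag{9}$$

On a fixed time interval and for a fixed Schwartz input, we may replace $V_t$ by its quadratic part [14]. Indeed, Duhamel's formula applied to the periodized quadratic solution bounds the error by $O(\sqrt h)$, using Eqs. (8) and (9). The profile $f$ then evolves by a *Gaussian unitary*, meaning one generated by Hamiltonians of degree at most two in $x,p$. The same holds with an additional drive $\sqrt h\,w(t)$ that is left out of Eq. (5), which adds $wp$ to Eq. (7).

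### B. Kicked Evolution

A kick of area $\alpha$ applies the translation $e^{-i\alpha n}$. By periodicity we may take $|\alpha|\le\pi$. Equation (3) and the overlap of displaced Hermite functions give

$$|\langle1|e^{-i\alpha n}|0\rangle|^2=\frac{\alpha^2}{2h}e^{-\alpha^2/2h}+o(1)\le e^{-1}+o(1).$$

A single kick therefore cannot invert a deep transmon. A kick of area $\pi$ is useful for another reason: it places the packet at the maximum of the potential.

More generally, call an $h$-independent drive a *swing* if it takes Eq. (5) from $(0,0)$ to $(\pi,0)$, modulo $2\pi$. Reversing a swing in time and changing its sign gives a drive that returns the pendulum to $(0,0)$.

Swings exist with $|u|\le\kappa$ for every $\kappa>0$. We use the following classical theorem [15]. A smooth control-affine system on a connected manifold is controllable with piecewise constant controls in $[-\kappa,\kappa]$ if the Poisson-stable points of its drift are dense and its vector fields satisfy the Lie rank condition.

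For Eq. (5) on the cylinder, periodic orbits of the drift are dense. The control field is $\partial_\varphi$. Bracketing it once and twice with the drift gives $-\cos\varphi\,\partial_P$ and $\sin\varphi\,\partial_P$, so the rank is two everywhere.

## III. Gate dynamics: Gaussian Regime and Beyond

We now state the two main results.

**Theorem 1 (fast gates).** *Fix a task, $\varepsilon>0$ and $\kappa>0$. There are $C$ and $h_0>0$ such that, for every $h<h_0$, one piecewise smooth drive with $|u|\le\kappa$ has error at most $\varepsilon$ for all $n_g$ and has duration*

$$T\le4L+C.$$

*If $r=1$, the bound improves to $2L+C$. If also $|\psi_1(x)|=|\chi_1(x)|$ for all $x$, it improves to $L+C$.*

**Theorem 2 (speed limit).** *Fix a nontrivial task and $0<\delta<1$. There are $\varepsilon_0,h_0>0$ such that, for every $h<h_0$ and every $n_g$, any drive with error at most $\varepsilon_0$ has duration*

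$$T\ge(1-\delta)L.$$

*No restriction is placed on its amplitude or bandwidth.*

The origin of $L$ is simple. At the maximum of the potential, a packet of width $\sqrt h$ expands as $e^t$. It needs time $L/2$ to spread across the cosine potential and another $L/2$ to refocus.

### A. Construction of the Gates

Fix $\kappa$. We say that a unitary $W$ on $L^2(\mathbb R)$ has *cost* $c$ if the following holds for every finite set of inputs $f$ and every positive tolerance. There is a constant $C$ such that, for all small $h$, a piecewise smooth drive with $|u|\le\kappa$ and $T\le cL+C$ maps each $Jf$ to $JWf$ within that tolerance. The drive must be independent of $n_g$, and a phase common to all inputs is allowed. Costs add under composition.

**Lemma 1.** *Every Gaussian unitary has cost $0$.*

*Proof.* We use the quadratic approximation of Sec. II A. Up to a phase, a Gaussian unitary is determined by its affine action on phase space.

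Idling gives all rotations. A constant drive $\sqrt h\,w$ applied for time $\pi$ gives the point reflection about $(x,p)=(0,-w)$. Together with rotations, these give all displacements.

Next swing up, wait for a fixed time $t$, and return. The inverted oscillator acts during the wait, so the norm of the resulting symplectic matrix tends to infinity with $t$. By the singular value decomposition we obtain $S=\mathrm{diag}(\sigma,1/\sigma)$ for arbitrarily large $\sigma$. For a rotation $R_\vartheta$, the norm of $SR_\vartheta S$ varies continuously from $\sigma^2$ to $1$ as $\vartheta$ goes from $0$ to $\pi/2$. Every singular value thus occurs, which gives all of $\mathrm{SL}(2,\mathbb R)$. ∎

The non-Gaussian operations are *phase masks*, that is, multiplications by $e^{i\beta(x)}$ with $\beta$ real and measurable.

**Lemma 2.** *Every phase mask has cost $1$.*

The proof is in Appendix A. The packet leaves the maximum along one branch of the separatrix, circles once, and refocuses. Such reconstruction along an undriven homoclinic orbit was established by Paul [16]. We show that a drive of size $O(h)$, applied while the packet is extended, imprints an arbitrary phase profile. Because only one branch is used, the offset charge contributes only a global phase.

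**Lemma 3.** *Any finite orthonormal list in $L^2(\mathbb R)$ can be mapped arbitrarily close to any other of the same length by Gaussian unitaries and four masks. Two masks suffice if the functions within each list have disjoint supports, and in particular for a single state.*

Appendix B proves this using two ideas from optics: geometric beam shaping [17] and the Gaussian statistics of speckle [18]. Alternating masks with Fourier transforms is the principle of multi-plane light conversion [19]. Beauchard and Pozzoli [20] used phases and coordinate changes for quantum state control.

*Proof of Theorem 1.* Lemma 3 approximates the task with four masks, or two if $r=1$. If $r=1$ and $|\psi_1|=|\chi_1|$, the single mask $\chi_1/\psi_1$ suffices. By Lemmas 1 and 2 these products have costs $4$, $2$ and $1$. Equation (3) transfers the approximation to the exact eigenstates. ∎

### B. The Speed Limit

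A unitary $W$ has *degree at most $D$* if $W$ and $W^\dagger$ preserve the Schwartz space and, for $z=x,p$, both $WzW^\dagger$ and $W^\dagger zW$ are polynomials in $x,p$ of degree at most $D$. Gaussian unitaries have degree one. Degree bounds multiply under composition.

**Lemma 4.** *For $0<\delta<1/2$ there is a number $D(\delta)$ with the following property. For small $h$, any drive and any $t\le(\frac12-\delta)L$, there is a unitary $A$ of degree at most $D(\delta)$ such that all Schwartz solutions of Eq. (7) obey*

$$\|f(t)-Af(0)\|\le C\sqrt h,\qquad \|xf(t)\|\le Ce^t.$$

*Here $C$ depends only on $\delta$ and $f(0)$. The same holds backward in time.*

The proof is in Appendix C. The evolution in this window can be far from Gaussian. The next lemma shows that it still cannot perform a nontrivial task. Its proof uses nilpotence of the adjoint action, a standard tool for the Weyl algebra [21].

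**Lemma 5.** *If a sequence of unitaries $W_\nu$ of degree at most $D$ satisfies $W_\nu\psi_j\to\chi_j$ for all $j$, then the task is trivial.*

*Proof.* Write $\psi=\psi_1$, $\chi=\chi_1$ and $\sigma_\nu(R)=W_\nu RW_\nu^\dagger$ for polynomials $R$ in $x,p$. We pass to subsequences freely. Some power of $a$ maps $\chi$ to a nonzero multiple of $f_0$. Hence every vector of $\mathcal D$ has the form $R\chi$.

If $z$ is linear in $x,p$, then $\mathrm{ad}\,z=[z,\cdot]$ lowers degrees. Applying this to $\sigma_\nu^{-1}(R)$ gives

$$\big(\mathrm{ad}\,\sigma_\nu(z)\big)^{D\deg R+1}R=0. \tag{10}$$

This identity also holds for any limit of scalar multiples of $\sigma_\nu(z)$.

*The coefficients are bounded.* Suppose those of $\sigma_\nu(z)$ are unbounded for $z=x$ or $p$. Then $\sigma_\nu(z)/N_\nu\to P$ for some $N_\nu\to\infty$ and some nonzero Hermitian polynomial $P$. For $e\in\mathcal D$, the numbers

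$$\langle\sigma_\nu(z)e,W_\nu\psi\rangle=\langle e,W_\nu z\psi\rangle$$

are bounded. Dividing by $N_\nu$ gives $P\chi=0$. By Eq. (10), $P^mR\chi=\big((\mathrm{ad}\,P)^mR\big)\chi=0$ for large $m$. Since $P$ is symmetric and preserves $\mathcal D$, this forces $PR\chi=0$. Thus $P$ vanishes on $\mathcal D$, a contradiction.

*The limit is a rotation.* We may now assume $\sigma_\nu(a)\to B$, a polynomial with $[B,B^\dagger]=1$. For large $m$ we have $a^m\psi=0$, and the same pairing argument gives $B^m\chi=0$. Equation (10) and the identity

$$B^mR=\sum_l\binom ml\big((\mathrm{ad}\,B)^lR\big)B^{m-l}$$

show that every vector of $\mathcal D$ is annihilated by a power of $B$.

Write $Bf_m=\sum_kb_k(m)f_{m-k}$, with finitely many shifts $k\in\mathbb Z$. Each $b_k$ that is not identically zero has finitely many zeros. If the smallest shift present were $k\le0$, the top component of $B^lf_m$ would be nonzero for all $l$ once $m$ is large. Hence only shifts $k\ge1$ occur. For these,

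$$|b_k(m)|^2=m(m-1)\cdots(m-k+1)\,|q_k(m)|^2$$

with polynomials $q_k$. The diagonal of $[B,B^\dagger]=1$ reads

$$\sum_{k\ge1}\big(|b_k(m+k)|^2-|b_k(m)|^2\big)=1.$$

Each nonzero summand is a polynomial in $m$ of degree $k-1+2\deg q_k$ with positive leading coefficient. Only $k=1$ with constant $q_1$ is therefore possible, and $B=e^{i\vartheta}a$.

Finally, let $W$ be a weak limit of $W_\nu$ and let $\sigma=\lim\sigma_\nu$. For $e\in\mathcal D$ we have $\langle\sigma(R)^\dagger e,Wf_0\rangle=\langle e,WRf_0\rangle$. Taking $R=a$ gives $Wf_0=cf_0$. Taking $R=(a^\dagger)^k$ gives $Wf_k=ce^{-ik\vartheta}f_k$. Since $W\psi_j=\chi_j$, we have $|c|=1$ and the task is trivial. ∎

*Proof of Theorem 2.* Suppose the theorem fails. Then there is a sequence of drives with $h\to0$, $\varepsilon\to0$ and $T\le(1-\delta)L$.

Take $e,e'\in\mathcal D$. Propagate $e$ forward from time $0$ and $e'$ backward from time $T$. In each case use Eq. (6) with the classical trajectory that starts at $(0,0)$. Let $\Psi_+$ and $\Psi_-$ be the resulting functions on the line at time $T/2$. By Eq. (3),

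$$\langle e'|U|e\rangle=\langle\Pi\Psi_-,\Pi\Psi_+\rangle+o(1).$$

Apply Lemma 4 with $\delta/2$ to both halves, obtaining unitaries $A_\pm$. By Eq. (9), each $\Psi_\pm$ can be restricted to its interval $I_\pm$ with error $O(h^{\delta/2})$. The interval $I_+$ overlaps at most one $2\pi$-translate of $I_-$ in positive measure. Up to a phase and $o(1)$, the overlap on the circle therefore equals the overlap on the line with the nearest translate of $\Psi_-$.

The two moving frames differ by a phase-space displacement $\Delta$, which does not depend on $e,e'$. Absorbing phases into $\Delta$, we obtain

$$\langle e'|U|e\rangle=\langle e',A_-^\dagger\Delta A_+e\rangle+o(1).$$

The unitaries $A_-^\dagger\Delta A_+$ have degree at most $D(\delta/2)^2$. After adjusting a common phase, their images of $\psi_j$ converge to $\chi_j$. Lemma 5 makes the task trivial, a contradiction. ∎

### C. Gate Times

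For a single-qubit gate other than a $z$ rotation, the theorems give, in physical units,

$$\frac{1-\delta}{2\omega_p}\ln\frac{E_J}{8E_C}\;\le\;T_{\min}\;\le\;\frac2{\omega_p}\ln\frac{E_J}{8E_C}+\frac C{\omega_p}.$$

This holds for each sufficiently small fixed error and all sufficiently large $E_J/E_C$. In particular $E_CT_{\min}\to0$. No positive power of the inverse anharmonicity is thus a general lower bound at fixed qubit frequency. This does not conflict with the numerical data of Refs. [5,6], which concern other Hamiltonians over finite parameter ranges.

The leading coefficient in the upper bound is independent of the error and of the amplitude bound. It is also the same for gates on any fixed number of levels.

The coefficient $1$ in Theorem 2 cannot be increased for general tasks. Consider the nontrivial transfer

$$\frac{|0\rangle+|1\rangle+i|2\rangle}{\sqrt3}\;\longrightarrow\;\frac{|0\rangle+|1\rangle-i|2\rangle}{\sqrt3}.$$

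Its two profiles are complex conjugates, so the last case of Theorem 1 applies. Its minimum time is asymptotically $L/\omega_p$, as $h\to0$ and then $\varepsilon\to0$.

## IV. CONCLUSIONS

We have determined the order of the minimum gate time of a charge-driven transmon with all its levels retained. A single kick cannot invert a deep transmon, but two driven passages along the separatrix can. Four passages perform any single-qubit gate to any fixed accuracy. As the error tends to zero, no drive performs a nontrivial task asymptotically faster than one passage. The speed limit is therefore logarithmic in the inverse anharmonicity.

Several limitations remain. The optimal coefficient of $L$ is located only in $[1,2]$ for inversion and in $[1,4]$ for gates. We have not estimated $C$, $h_0$ or $\varepsilon_0$, so we make no quantitative claim for present devices, where $h\approx0.3$–$0.4$. The packet also reaches the top of the Josephson well, where it is more sensitive to noise and calibration errors. Whether the shorter duration lowers the total error in an open system is a separate question.

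## Appendix A: Phase Masks from a Separatrix Passage

We prove Lemma 2. By density, it suffices to treat a continuous phase $\beta$ and finitely many inputs in $C_c^\infty(\mathbb R)$. Lemma 1 lets us compensate the Gaussian unitaries of a swing and its return. We may therefore start and finish at the maximum of the potential, applying fixed Gaussian unitaries at either end.

**Transport.** Put $\theta=\varphi-\pi$ and $u=h\dot v(t)$, with a fixed real $v\in C_c^\infty(\mathbb R)$. We evolve over $[-t_*,t_*]$, where

$$t_*=L/2-\ln(\Lambda/4)$$

and $\Lambda\ge4$ is fixed. For small $h$, this interval contains the support of $v$ and $|u|\le\kappa$. Translating the coordinate by $hv(t)$, which vanishes at both ends, and dropping a constant gives

$$\tilde H=\frac h2n^2+\frac{\cos\theta-1}h-v(t)\sin\theta+O(hv^2).$$

Parametrize $0<\theta<2\pi$ by $\theta(s)=4\arctan e^s$, and let $S(\theta)=4(1-\cos\frac\theta2)$. Then

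$$\tfrac12S'^2=1-\cos\theta,\qquad S'=\frac{d\theta}{ds}=2\,\mathrm{sech}\,s.$$

For $\Psi=e^{iS/h}A$ with $A=(S')^{-1/2}B(t,s)$, direct substitution yields

$$(i\partial_t-\tilde H)\Psi=e^{iS/h}\Big[(S')^{-1/2}\big(i\partial_t+i\partial_s+v\sin\theta\big)B+\frac h2\partial_\theta^2A+O(hv^2)A\Big].$$

Given $g\in C_c^\infty(0,\infty)$, set $b(\sigma)=e^{\sigma/2}g(e^\sigma)$. The first term vanishes for

$$B(t,s)=b(s-t)\exp\Big(i\int_{-\infty}^tv(t')\sin\theta(s-t+t')\,dt'\Big).$$

This $\Psi$ is smooth and compactly supported in $(0,2\pi)$, so it defines a state on the circle for every $n_g$.

The function $B$ is supported within a fixed distance of $s=t$, and its $s$-derivatives are bounded uniformly in $t$. Since $\partial_\theta=\frac12\cosh s\,\partial_s$, we have $\|\partial_\theta^2A\|\le Ce^{2|t|}$. By Duhamel's formula, the error of the whole passage is at most

$$Che^{2t_*}+O(h)=16C\Lambda^{-2}+O(h), \tag{A1}$$

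where $C$ depends only on $g$ and $v$.

**Endpoints.** Write $\sigma=s-t$. At $t=-t_*$, on the support of $B$,

$$x=\theta/\sqrt h=\Lambda e^\sigma(1+O(h)),\qquad S/h=x^2/2+O(h).$$

At $t=t_*$,

$$x=(\theta-2\pi)/\sqrt h=-\Lambda e^{-\sigma}(1+O(h)),\qquad S/h=8/h-x^2/2+O(h).$$

Up to $o(1)$ and a global phase, the initial and final profiles are therefore

$$e^{ix^2/2}\Lambda^{-1/2}g(x/\Lambda)\qquad\text{and}\qquad e^{-ix^2/2}\Lambda^{-1/2}\tilde g(-x/\Lambda).$$

Here

$$\tilde g=\mathcal I\big[e^{i\Theta(\ln y)}g(y)\big],\qquad(\mathcal Ig)(y)=\frac{g(1/y)}y,\qquad\Theta(\sigma)=\int v(t)\sin\theta(\sigma+t)\,dt. \tag{A2}$$

The offset charge enters only through the global phase acquired in identifying $\theta=2\pi$ with $\theta=0$. The chirps, dilations and reflection are Gaussian. We can thus implement $g\mapsto\tilde g$ in time at most $L+O(1)$, with error $16C\Lambda^{-2}+o(1)$.

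**Available phases.** The functions $\Theta$ are uniformly dense in the real continuous functions on any compact interval. Otherwise, the Hahn–Banach theorem gives a nonzero signed measure $m$ on that interval with

$$\int\sin\theta(\sigma+t)\,dm(\sigma)=0\quad\text{for all }t.$$

The Fourier transform of $\sin\theta(s)=2\,\partial_s\mathrm{sech}\,s$ is $2\pi i\xi\,\mathrm{sech}(\pi\xi/2)$, which vanishes only at $\xi=0$. The continuous function $\hat m$ must then vanish identically, a contradiction.

**Removing the inversion.** The map $\mathcal I$ is unitary on $L^2(0,\infty)$. Define the Gaussian unitary $(E_\eta f)(y)=\eta^{-1/2}f((y-1)/\eta)$. For continuous compactly supported $f$ and small $\eta$, the function $E_\eta f$ is supported in $(0,\infty)$, and

$$(E_\eta^{-1}\mathcal IE_\eta f)(x)=\frac1{1+\eta x}\,f\Big(\frac{-x}{1+\eta x}\Big)\longrightarrow f(-x) \tag{A3}$$

in $L^2$ as $\eta\to0$.

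We apply $E_\eta$, the map (A2), $E_\eta^{-1}$ and a reflection. The parameters are chosen in the following order:

1. Choose $\eta$ so that Eq. (A3) is accurate for $e^{i\beta}f$, for each input $f$.
2. Choose $v$ so that $\Theta(\ln(1+\eta x))$ is uniformly close to $\beta(x)$ on the supports of the inputs.
3. Choose $\Lambda$ so that the first term in Eq. (A1) is small.
4. Take $h$ sufficiently small.

The sequence maps each $f$ to $e^{i\beta}f$ within the required tolerance. ∎

## Appendix B: Gates from Phase Masks

We prove Lemma 3. We use the Gaussian unitaries

$$(F_\lambda f)(k)=\sqrt{\frac\lambda{2\pi}}\int e^{-i\lambda ky}f(y)\,dy.$$

**Disjoint supports.** Approximate both lists by normalized step functions, keeping the supports within each list disjoint. Subdivide the steps of each input and its target into pairs of intervals that carry equal probability. It then suffices to map the normalized indicator $e_I$ of each input interval $I$ to that of its partner $\tilde I$, with a prescribed phase.

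Let $y\mapsto by+c$, with $b>0$, map $I$ onto $\tilde I$. Choose the first mask $M$ to equal $e^{i\lambda(by^2/2+cy)}$ on $I$. Completing the square, with $y_k=(k-c)/b$, gives

$$(F_\lambda Me_I)(k)=e^{i\pi/4-i\lambda by_k^2/2}\;b^{-1/2}\big(e^{-ip^2/(2\lambda b)}e_I\big)(y_k).$$

As $\lambda\to\infty$, the factor after the explicit phase converges in $L^2$ to $e_{\tilde I}(k)$. On $\tilde I$, the second mask removes the explicit phase and supplies the prescribed one. The intervals are disjoint, so these choices are compatible.

**Equalizing directions.** For a general list, consider the vector function $\boldsymbol\psi=(\psi_1,\dots,\psi_r)$. Partition the projective space $\mathbb{CP}^{r-1}$ into finitely many cells $Q_i$ of diameter at most $\rho$. Choose them with null boundaries and positive volumes $|Q_i|$ for the unitarily invariant probability measure. Define

$$m_i(\boldsymbol\psi)=\int_{[\boldsymbol\psi(x)]\in Q_i}|\boldsymbol\psi(x)|^2\,dx,$$

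where brackets denote the direction of a nonzero vector.

By approximation, assume that the $\psi_j$ are orthonormal, compactly supported step functions on a uniform grid. Refine the grid to spacing $1/\lambda$, and let $\sqrt\lambda\,\mathbf v_l$ be the value of $\boldsymbol\psi$ on $[l/\lambda,(l+1)/\lambda)$. Then $\sum_l\mathbf v_l\mathbf v_l^\dagger=\mathbb 1$ and $|\mathbf v_l|=O(\lambda^{-1/2})$.

Let $M$ multiply these intervals by independent uniform phases $\omega_l$. We obtain

$$F_\lambda M\boldsymbol\psi(k)=\zeta(k)\,\mathbf Z(k),\qquad\mathbf Z(k)=\sum_l\omega_le^{-ilk}\mathbf v_l,$$

where $\zeta=F_1\mathbf 1_{[0,1]}$ has unit norm.

The vector $\mathbf Z(k)$ has identity covariance, and all pseudo-covariances vanish. For $k-k'\notin2\pi\mathbb Z$, the cross-covariance $\sum_l\mathbf v_l\mathbf v_l^\dagger e^{-il(k-k')}$ consists of a fixed number of geometric sums and is $O(1/\lambda)$. By the Lindeberg central limit theorem, $\mathbf Z(k)$ and $\mathbf Z(k')$ converge jointly to independent standard complex Gaussian vectors. Khintchine's inequality bounds each of their moments uniformly in $k$ and $\lambda$.

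Dominated convergence now shows that

$$m_i(F_\lambda M\boldsymbol\psi)=\int|\zeta|^2\,|\mathbf Z|^2\,\mathbf 1_{Q_i}([\mathbf Z])\,dk$$

has mean tending to $r|Q_i|$ and variance tending to zero. Some deterministic choice of $M$ and $\lambda$ therefore makes all the $m_i$ arbitrarily close to $r|Q_i|$. The same holds for the target list, with some $M'$ and $\lambda'$.

**Matching the lists.** Choose a unit vector $\mathbf e_i$ with direction in each $Q_i$. Up to $L^2$ errors $O(\rho\sqrt r)$,

$$F_\lambda M\boldsymbol\psi\approx\sum_ig_i\mathbf e_i,\qquad F_{\lambda'}M'\boldsymbol\chi\approx\sum_i\tilde g_i\mathbf e_i.$$

Here the scalar function $g_i$ is supported where the direction of $F_\lambda M\boldsymbol\psi$ lies in $Q_i$, and has modulus $|F_\lambda M\boldsymbol\psi|$ there. The functions $\tilde g_i$ are defined likewise. Each family has disjoint supports, and both $\|g_i\|^2$ and $\|\tilde g_i\|^2$ are arbitrarily close to $r|Q_i|$.

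By the first part, two masks map all $g_i/\|g_i\|$ arbitrarily close to $\tilde g_i/\|\tilde g_i\|$. Precede this operation by $F_\lambda M$ and follow it by $(F_{\lambda'}M')^{-1}$. The product contains four masks and maps $\boldsymbol\psi$ to $\boldsymbol\chi$ with error $O(\rho\sqrt r)$. Since $\rho$ is arbitrary, the lemma follows. ∎

## Appendix C: Approximation by Unitaries of Bounded Degree

We prove Lemma 4. All constants are independent of the drive and of $h$.

**Moments.** Let $m_{jk}=\|x^jp^kf(t)\|$. Its derivative is at most $\|[p^2/2+V_t,\,x^jp^k]f\|$. By Eq. (8),

$$\dot m_{jk}\le j\,m_{j-1,k+1}+k\,m_{j+1,k-1}+C\sum_{j'+k'\le j+k-2}m_{j'k'}.$$

The sums $Y_q=\sum_j\binom qjm_{j,q-j}$ thus satisfy $\dot Y_q\le qY_q+C_q\sum_{q'\le q-2}Y_{q'}$. Induction and Grönwall's inequality give

$$\|x^jp^kf(t)\|\le C_{jk}\,e^{(j+k)t}. \tag{C1}$$

This includes the second assertion of the lemma.

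**Short steps.** Divide the time interval into $\lceil4/\delta\rceil$ equal steps. Each has length $\tau\le\delta L/8$. Put

$$\mu=h^{1/2-3\delta/8},\qquad\varrho=h^{-1/2+7\delta/8},\qquad N=\lceil4/\delta\rceil.$$

Then $\mu\varrho=h^{\delta/2}$ and $1\le\varrho^2\le1/h$.

On one step, let $\Gamma(t)$ be the propagator of $(p^2+x^2\cos\varphi_c)/2$ from the beginning of that step. Its symplectic matrix and the inverse have norm at most $e^\tau\le h^{-\delta/8}$. By Eq. (C1), $F=\Gamma^\dagger f$ obeys

$$\|x^jp^kF\|\le C_{jk}\,\varrho^{j+k}. \tag{C2}$$

Let $\mathfrak g_j$ be the real space of Hermitian polynomials of degree at most $j+2$. Then $i[\mathfrak g_j,\mathfrak g_l]\subset\mathfrak g_{j+l}$. In the interaction picture, the Taylor term of degree $j+2$ in $V_t$ is a bounded multiple of $h^{j/2}(\Gamma^\dagger x\Gamma)^{j+2}$. Its coefficients are $O(\mu^j)$, because $j+2\le3j$ for $j\ge1$. Hence

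$$i\dot F=\sum_{j=1}^N\mu^jH_j(t)F+\mathcal R,\qquad\|\mathcal R\|\le C\varrho^2(\mu\varrho)^{N+1}, \tag{C3}$$

where each $H_j(t)\in\mathfrak g_j$ has bounded coefficients.

**Product formula.** We use a Wei–Norman factorization [22]. Powers of real linear forms span the real polynomials, and Weyl ordering preserves such powers. Each $\mathfrak g_j$ therefore has a basis $\{X_{jl}\}$ of operators $\ell^k$, with $\ell$ a real linear combination of $x,p$ and $k\le j+2$. Every exponential $e^{-ig\ell^k}$ with real $g$ has degree at most $\max(1,k-1)$.

With a fixed ordering of the factors, set

$$G(t)=\prod_{j=1}^N\prod_l\exp\big(-i\mu^jg_{jl}(t)X_{jl}\big).$$

The degree of $G$ is bounded in terms of $N$ alone. Conjugation of a polynomial by any factor is a terminating commutator series. Consequently

$$i\dot GG^\dagger=\sum_j\mu^jK_j(t),\qquad K_j\in\mathfrak g_j,$$

is a finite sum whose length depends only on $N$.

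For $j\le N$, the coefficient $K_j$ equals $\sum_l\dot g_{jl}X_{jl}$ plus a polynomial in the $g_{j'l}$ and $\dot g_{j'l}$ with $j'<j$. We can thus solve $K_j=H_j$ successively for $j=1,\dots,N$ by integration, with $g_{jl}=0$ at the beginning of the step. All $g_{jl}$ and $\dot g_{jl}$, and all coefficients of the remaining $K_j$, are bounded by $CL^C$.

Equations (C2) and (C3) now give

$$\Big\|\frac d{dt}(G^\dagger F)\Big\|\le\sum_{j>N}\mu^j\|K_jF\|+\|\mathcal R\|\le CL^C\varrho^2(\mu\varrho)^{N+1}\le CL^Ch.$$

Thus $\Gamma G$ reproduces the step on the exact solution with error $O(L^{C+1}h)=O(\sqrt h)$.

Let $A$ be the product of these unitaries over the $\lceil4/\delta\rceil$ steps. The errors add, and the degree of $A$ is bounded in terms of $\delta$ alone. None of the estimates depends on the direction of time. ∎
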